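\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amstext,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{parn}{}[subsection]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}

\title[$\A^{1}$-contractible varieties without generic affine lines]
{$\A^{1}$-contractible affine varieties without affine lines through the generic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

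\begin{abstract}
A smooth affine surface covered by affine lines contains a cylinder. We show that in every
dimension at least three, no cylinder need exist even if the variety is rational,
$\A^{1}$-contractible and dominated by an affine space. In our examples, the identity map
admits no nontrivial polynomial deformation. They are therefore stably rigid and satisfy strong
cancellation. Varieties with these rigidity properties occur in the $\A^{1}$-homotopy type of
every smooth complex affine variety.
\end{abstract}
\maketitle

\section*{Introduction}

There are two basic ways in which a smooth complex affine variety $V$ can contain many affine
lines. It is \emph{$\A^{1}$-uniruled} if a general point lies on the image of a nonconstant
morphism $\A^{1}\to V$, and \emph{$\A^{1}$-ruled} if it has a dense open subset of the form
$Z\times\A^{1}$, called a cylinder. For surfaces, both conditions amount to
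$\overline{\kappa}(V)=-\infty$ \cite{MS80,KM99}. The passage from affine lines to a cylinder is
the decisive step in the solution of the cancellation problem for $\A^{2}$. On the other side of
the classification, Iitaka and Fujita \cite{IF77} proved that a variety with
$\overline{\kappa}(V)\geq0$ satisfies \emph{strong cancellation}: every isomorphism
$V\times\A^{m}\simeq W\times\A^{m}$ descends to an isomorphism $V\simeq W$.

Dubouloz and Kishimoto \cite{DK15} separated the two conditions in all dimensions $n\geq3$, by
means of complements of smooth hypersurfaces of degree $n$ in $\mathbb{P}^{n}$. These varieties
are far from $\A^{n}$. They are not simply connected, and in dimension three the obstruction is
the irrationality of their universal cover. For questions of cancellation and of
characterization of affine spaces, one needs to know whether cylinders reappear on varieties
which closely resemble $\A^{n}$. A strong form of resemblance is $\A^{1}$-contractibility in
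the sense of Morel and Voevodsky \cite{MV99}. Unlike topological contractibility, it implies
$\A^{1}$-uniruledness, by a theorem of Choudhury and Roy \cite{CR}. The $\A^{1}$-contractible
affine varieties found in \cite{DF18,DG}, the first of which is the Russell cubic
$x+x^{2}y+z^{2}+t^{3}=0$, all contain cylinders. So do the recent counterexamples to
cancellation for affine spaces \cite{OAI,ADWW}. Failing a cylinder in $V$ itself, one could at
least hope for a $\Ga$-action on some product $V\times\A^{m}$ which moves the fibers of the
projection to $V$. Such actions can exist when $V$ has no $\Ga$-action at all \cite{Du}. We
prove that both expectations fail.

\begin{thm*}
Let $n\geq3$ and let $X_{n}\subset\A^{n+1}$ be the hypersurface defined by
\[
x+x^{2}y+(1+yv)^{2}+t^{3}=0,\qquad\text{where }y=y_{1}\cdots y_{n-2}.
\]
Then $X_{n}$ is smooth, rational, $\A^{1}$-contractible and dominated by an affine space.
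Nevertheless:

a) Every dominant generically finite morphism $Z\times\A^{1}\to X_{n}$ has even degree. In
particular, $X_{n}$ is not $\A^{1}$-ruled.

b) The projection is the only morphism $X_{n}\times\A^{m}\to X_{n}$ which restricts to the
identity on $X_{n}\times\{0\}$.

c) Every $\Ga$-action on $X_{n}\times\A^{m}$ preserves each fiber of the projection to $X_{n}$,
and $X_{n}$ satisfies strong cancellation.

More generally, for every smooth affine variety $Y$ there is a smooth affine variety $X_{Y}$,
birational to $Y\times\A^{3}$ and $\A^{1}$-weakly equivalent to $Y$, with the properties a), b)
and c).
\end{thm*}

The bound $n\geq3$ is optimal in view of the surface case. All three properties come from one
fact: although two general complex points of $X_{n}$ lie on a common polynomial curve, no
nonconstant polynomial curve defined over the function field of $X_{n}$, or over an extension of
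odd degree, passes through the generic point. It also follows that $X_{n}$ is not a retract of
an affine space and is not algebraically subelliptic in the sense of Gromov. Nor is it
$\A^{1}$-chain connected, which gives a negative answer, already for threefolds, to a question
of Dubouloz, Pauli and {\O}stv{\ae}r \cite[Question 2.27]{DPO19}.

The threefold $X_{3}$ is an affine modification \cite{KZ99} of the Russell cubic $R$ along the
plane $\{y=0\}$. The other fibers of $y$ are affine Ch\^atelet surfaces. We use the norm
equations of Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CTSSD} to parametrize them by
polynomials, and deduce that the old and the new plane are attached to $R\setminus\{y=0\}$ by
homotopic maps. So $X_{3}$ inherits the $\A^{1}$-contractibility of $R$. We then move the center
of the modification to infinity. This does not change the isomorphism type of $X_{3}$, but in
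the limit the plane disappears and $y$ becomes a unit. A polynomial curve through the generic
point degenerates to one inside a Ch\^atelet surface, where a quaternion algebra rules it out.
The second step adapts to affine varieties the principle behind the specialization arguments of
Koll\'ar \cite{Ko95}, Voisin \cite{Vo15} and Colliot-Th\'el\`ene--Pirutka \cite{CTP16}. The
rescaling it uses is akin to the passage to initial forms of locally nilpotent derivations in
\cite{KML97}. What is specific to our situation is that the degeneration loses a divisor.

\section{Preliminaries on generic affine lines and $\A^{1}$-homotopy}

Varieties are irreducible, and are defined over $\C$ unless another field is specified.

\subsection{Varieties with isolated generic point}

\begin{defn}\label{def:isolated}
Let $V=\Spec(A)$ be an affine variety over an algebraically closed field $\kappa$ of
characteristic zero, with function field $K$. We say that $V$ has \emph{isolated generic point}
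if the following holds for every finite extension $L/K$ of odd degree: a homomorphism of
$\kappa$-algebras $\gamma:A\to L[\tau]$ such that $\gamma(a)(0)=a$ for all $a\in A$ takes its
values in $L$.
\end{defn}

\begin{parn}
A \emph{spray} on $V$ is a morphism $E\to V$ from the total space of a vector bundle over $V$
which is the identity on the zero section. A smooth variety is \emph{subelliptic} if the
derivatives of sprays along the fibers, taken at the zero section, span its tangent spaces. It
is \emph{$\A^{1}$-chain connected} \cite{AM11} if for every finitely generated field extension
$L/\C$, any two of its $L$-points are joined by a chain of morphisms from $\A^{1}_{L}$.
\end{parn}

\begin{prop}\label{prop:consequences}
Let $V=\Spec(A)$ be a smooth affine variety of positive dimension with isolated generic point.
Then the following holds:

a) Every dominant generically finite morphism $\varphi:Z\times\A^{1}\to V$ has even degree.

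b) Every spray $E\to V$ is equal to the bundle projection.

c) Every locally nilpotent derivation of a polynomial ring $A[u_{1},\ldots,u_{m}]$ vanishes on
$A$, that is, $V$ is stably rigid. Moreover $V$ satisfies strong cancellation.

d) The variety $V$ is not subelliptic, not $\A^{1}$-chain connected, and not a retract of an
affine space.
\end{prop}

\begin{proof}
a) Write $L=\C(Z)(\tau_{0})$ for the function field of $Z\times\A^{1}$, so that
$\varphi^{*}A\subset\C(Z)[\tau_{0}]$. Put $\gamma(a)=(\varphi^{*}a)(\tau_{0}+\tau)\in L[\tau]$.
If $\varphi$ had odd degree, we would get $\varphi^{*}A\subset\C(Z)$, which is impossible as
$\dim Z<\dim V$.

b) On the generic fiber of $E$, a spray is given by a homomorphism
$A\to K[u_{1},\ldots,u_{m}]$ sending $a$ to a polynomial with constant term $a$. By hypothesis,
this polynomial is constant on every line through the origin of $K^{m}$. So it is equal to $a$.

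c) If $\partial$ is locally nilpotent, then $a\mapsto\exp(\tau\partial)(a)$ defines a spray
$V\times\A^{m+1}\to V$, so $\partial(A)=0$ by b). Suppose now that
$A[u_{1},\ldots,u_{m}]=B[w_{1},\ldots,w_{m}]$ is also a polynomial ring over a subalgebra $B$.
Applying this to the derivations $\partial/\partial w_{i}$ gives $A\subset B$. The two rings
have the same transcendence degree and $A$ is algebraically closed in $A[u_{1},\ldots,u_{m}]$.
Hence $A=B$.

d) The first assertion follows from b). For the second, every chain of affine lines over $K$
starting at the generic point is constant, so it cannot reach a point of $V(\C)\subset V(K)$.
Finally, if $r:\A^{N}\to V$ were a retraction onto $V\subset\A^{N}$, then
$(p,\tau)\mapsto r((1-\tau)p)$ would be a spray contradicting b).
\end{proof}

\subsection{Two gluing lemmas}

A \emph{Nisnevich neighborhood} of a closed subscheme $F\subset V$ is a separated \'etale
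morphism of finite type $M\to V$ which is an isomorphism over $F$. A smooth variety is
\emph{$\A^{1}$-contractible} if its structure morphism is an $\A^{1}$-weak equivalence.

\begin{lem}\label{lem:pushout}
Let $F_{i}\subset V_{i}$, $i=1,2$, be closed subschemes of smooth varieties, with the same
complement $U$. Let $\alpha_{i}:M\to V_{i}$ be Nisnevich neighborhoods of $F_{i}$ such that
$\alpha_{1}^{-1}(U)=\alpha_{2}^{-1}(U)=M^{\circ}$. If the two restrictions $M^{\circ}\to U$ are
joined by a chain of homotopies $M^{\circ}\times\A^{1}\to U$, then $V_{1}$ and $V_{2}$ are
$\A^{1}$-weakly equivalent.
\end{lem}

\begin{proof}
Elementary distinguished squares are cocartesian in the category of Nisnevich sheaves
\cite[\S3, Lemma 1.6]{MV99}. As $M^{\circ}\to M$ is a monomorphism, $V_{i}$ is the homotopy
pushout of $M\leftarrow M^{\circ}\to U$, where the second map is $\alpha_{i}$. Given a homotopy,
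the diagrams defined by its two ends both map to
$M\times\A^{1}\leftarrow M^{\circ}\times\A^{1}\to U$ by termwise $\A^{1}$-weak equivalences. So
their homotopy pushouts are $\A^{1}$-weakly equivalent.
\end{proof}

\begin{lem}\label{lem:localization}
Let $W\to Y$ be a smooth morphism of smooth varieties and let $F\subset Y$ be a closed subset
with complement $U$. Suppose that $W|_{U}\simeq U\times V_{1}$ over $U$ and
$W|_{F}\simeq F\times V_{2}$ over $F$, where $V_{1}$ and $V_{2}$ are $\A^{1}$-contractible. Then
$W\to Y$ is an $\A^{1}$-weak equivalence.
\end{lem}

\begin{proof}
Let $i:F\to Y$ be the inclusion. The gluing theorem \cite[\S3, Theorem 2.21]{MV99} states that
in the $\A^{1}$-homotopy category over $Y$, the homotopy pushout of $U\leftarrow W|_{U}\to W$ is
$i_{*}(W|_{F})$. Since $W|_{U}\to U$ and $W|_{F}\to F$ are $\A^{1}$-weak equivalences over $U$
and $F$ respectively, we obtain $W\simeq i_{*}(W|_{F})\simeq i_{*}F=Y$ over $Y$, and hence over
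$\C$.
\end{proof}

\section{$\A^{1}$-contractible modifications of the Russell cubic}

We consider the hypersurfaces of $\A^{4}$
\[
R=\{x+x^{2}y+z^{2}+t^{3}=0\}\quad\text{and}\quad X=\{x+x^{2}y+(1+yv)^{2}+t^{3}=0\}
\]
as schemes over $\A^{1}=\Spec(\C[y])$. For any scheme $V$ over this line, $V_{0}$ denotes the
fiber over $0$ and $V^{\circ}$ its complement. The substitution $z=1+yv$ defines a morphism
$\pi:X\to R$, by means of which we identify $X^{\circ}$ with $R^{\circ}$. Both $R_{0}$ and
$X_{0}$ are affine planes. For $y\neq0$, the equation of $R$ is equivalent to
\begin{equation}\label{eq:chatelet}
(1+2xy)^{2}+4yz^{2}=1-4yt^{3}.
\end{equation}
Thus $R$ and $X$ are smooth over $\A^{1}$, with geometrically irreducible fibers. They are
rational, since the equation of $R$ is linear in $y$. We will use the following result of
Dubouloz and Fasel.

\begin{thm}[\cite{DF18}]\label{thm:DF}
The Russell cubic $R$ is $\A^{1}$-contractible.
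\end{thm}

\subsection{A polynomial parametrization near the special fiber}

\begin{prop}\label{prop:param}
There exist a morphism $\Psi:\A^{8}\times\Gm\to R^{\circ}$ over
$\Gm=\Spec(\C[y^{\pm1}])$, a Nisnevich neighborhood $\alpha:P\to R$ of $R_{0}$ and a morphism
$q:P\to\A^{8}$ such that $\alpha=\Psi(q,y)$ on $P^{\circ}$.
\end{prop}

\begin{proof}
Adjoin to the polynomial ring $\C[y,a_{1},a_{2},b_{1},b_{2},c_{1},c_{2}]$ two elements $w$ and
$\xi$ with $w^{2}=-y$ and $\xi^{3}=-4y$. Denote by a bar the involution $w\mapsto-w$, and put
\[
a=a_{1}+wa_{2},\quad b=b_{1}+wb_{2},\quad c=c_{1}+wc_{2},\quad u=a+b\xi+c\xi^{2}.
\]
Then
\[
u\bar{u}=\bigl(a\bar{a}-4y(b\bar{c}+\bar{b}c)\bigr)
+\bigl(a\bar{b}+\bar{a}b-4yc\bar{c}\bigr)\xi+\bigl(a\bar{c}+\bar{a}c+b\bar{b}\bigr)\xi^{2}.
\]
We impose the three equations
\begin{equation}\label{eq:system}
\begin{aligned}
a_{1}^{2}+ya_{2}^{2}-8y(b_{1}c_{1}+yb_{2}c_{2}) & =1,\\
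2(a_{1}c_{1}+ya_{2}c_{2})+b_{1}^{2}+yb_{2}^{2} & =0,\\
a_{1}b_{2}-a_{2}b_{1} & =1.
\end{aligned}
\end{equation}
The first two say that $u\bar{u}=1+t\xi$, where
\[
t=2(a_{1}b_{1}+ya_{2}b_{2})-4y(c_{1}^{2}+yc_{2}^{2}).
\]
Define polynomials $p$ and $z$ in $y$ and the $a_{i},b_{i},c_{i}$ by writing the norm of $u$,
for the cubic extension generated by $\xi$, in the form
\[
a^{3}-4yb^{3}+16y^{2}c^{3}+12yabc=p+2wz.
\]
Taking norms in $u\bar{u}=1+t\xi$ gives $p^{2}+4yz^{2}=1-4yt^{3}$.

If $y$ is invertible, the first two equations of \eqref{eq:system} form a linear system in
$(c_{1},yc_{2})$ whose matrix is, up to scaling and ordering its rows,
$g=\left(\begin{smallmatrix}a_{1} & a_{2}\\ b_{1} & b_{2}\end{smallmatrix}\right)
\in\mathrm{SL}_{2}$. They therefore determine $c_{1}$ and $c_{2}$ uniquely, as regular functions
on $\mathrm{SL}_{2}\times\Gm$. Setting $x=(p-1)/2y$ and comparing with \eqref{eq:chatelet}, we
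obtain a morphism
\[
\Phi=(x,y,z,t):\mathrm{SL}_{2}\times\Gm\longrightarrow R^{\circ}.
\]

Now let $P$ be the subscheme of $\Spec(\C[y,a_{1},a_{2},b_{1},b_{2},c_{1}])$ defined by the
equations \eqref{eq:system} with $c_{2}=0$ and by the condition $a_{1}(a_{1}+1)\neq0$. The fiber
$P_{0}$ is given by $a_{1}=1$, $c_{1}=-b_{1}^{2}/2$ and $b_{2}=1+a_{2}b_{1}$, so it is a plane
with coordinates $a_{2},b_{1}$. Along $P_{0}$, the Jacobian matrix of the equations with respect
to $(a_{1},c_{1},b_{2})$ is triangular with diagonal $(2,2,1)$. After replacing $P$ by an open
neighborhood of $P_{0}$, we may thus assume that it is smooth over $\A^{1}$. Since
$p\equiv a_{1}^{3}$ modulo $y$ and
\[
a_{1}-1=y\,\frac{8b_{1}c_{1}-a_{2}^{2}}{a_{1}+1}
\]
on $P$, the function $x=(p-1)/2y$ is regular on $P$. So $(x,y,z,t)$ defines a morphism
$\alpha:P\to R$ which is equal to $\Phi(g,y)$ on $P^{\circ}$. On $P_{0}$ we have
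$z=\frac{3}{2}a_{2}$ and $t=2b_{1}$. Hence $\alpha$ is a morphism of smooth $\A^{1}$-schemes
inducing an isomorphism $P_{0}\simeq R_{0}$. It is then \'etale along $P_{0}$, and it becomes a
Nisnevich neighborhood of $R_{0}$ once $P$ is shrunk again.

It remains to replace $\mathrm{SL}_{2}$ by an affine space. Let $E_{+}(r)$ and $E_{-}(r)$ be the
upper and lower elementary matrices with off-diagonal entry $r$. As $a_{1}$ is invertible on
$P$, we have there
\[
g=E_{-}(b_{1}/a_{1})\,E_{+}(a_{1})\,E_{-}(-1/a_{1})\,E_{+}(a_{1})\,
E_{+}(-1)\,E_{-}(1)\,E_{+}(-1)\,E_{+}(a_{2}/a_{1}).
\]
Let $E:\A^{8}\to\mathrm{SL}_{2}$ be the product of eight elementary matrices of these types, and
let $q:P\to\A^{8}$ be given by the eight entries above. Then $\Psi=\Phi\circ(E\times\mathrm{id})$
has the required property.
\end{proof}

\subsection{The threefold $X$}

\begin{prop}\label{prop:contractible}
The threefold $X$ is $\A^{1}$-contractible.
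\end{prop}

\begin{proof}
The projections $(y,z,t):R\to\A^{3}$ and $(y,v,t):X\to\A^{3}$ are isomorphisms over the plane
$\{y=0\}$, and they are \'etale where $1+2xy\neq0$. Shrink $P$ so that $1+2xy$ is invertible on
it, and put $Q=P\times_{R}X$. Then $Q\to X$ is a Nisnevich neighborhood of $X_{0}$. The two
composite maps $P\to R\to\A^{3}$ and $Q\to X\to\A^{3}$ are Nisnevich neighborhoods of $\{y=0\}$.
Therefore, letting $M=P\times_{\A^{3}}Q$, the morphisms
\[
\alpha_{1}:M\to P\to R\quad\text{and}\quad\alpha_{2}:M\to Q\to X
\]
are Nisnevich neighborhoods of $R_{0}$ and $X_{0}$ respectively, and they pull back $y$ to the
same function on $M$.

Both restrictions $\alpha_{i}:M^{\circ}\to R^{\circ}=X^{\circ}$ factor through
$\alpha:P^{\circ}\to R^{\circ}$, the second one via the projection $Q\to P$. By Proposition
\ref{prop:param}, they have the form $\Psi(q_{i},y)$ for some morphisms
$q_{i}:M^{\circ}\to\A^{8}$. So $\Psi((1-\tau)q_{1}+\tau q_{2},y)$ is a homotopy between them.
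We conclude by Lemma \ref{lem:pushout} and Theorem \ref{thm:DF}.
\end{proof}

\begin{prop}\label{prop:dominated}
There exists a dominant morphism $\A^{8}\times\A^{1}\to X$ over $\A^{1}$.
\end{prop}

\begin{proof}
The morphism $\Psi$ is dominant, because its image contains that of the \'etale morphism
$P^{\circ}\to R^{\circ}$. Viewed as a morphism to $X^{\circ}$, it has components $x,v,t$ which
are polynomials on $\A^{8}$ with coefficients in $y^{-e}\C[y]$, for some $e\geq0$. As $Q$ is
smooth over $\A^{1}$ and $Q_{0}$ is not empty, $Q$ has a section over $\Spec(\C[[y]])$. Let
$\hat{q}\in\C[[y]]^{8}$ be its image under $Q\to P\to\A^{8}$. The three components take values
in $\C[[y]]$ at $\hat{q}$. Choose $q_{0}\in\C[y]^{8}$ congruent to $\hat{q}$ modulo $y^{e}$. By
Taylor expansion at $\hat{q}$, the components of
\[
(r,y)\longmapsto\Psi(q_{0}(y)+y^{e}r,y),\qquad r\in\A^{8},
\]
have no pole along $y=0$. This is the desired morphism.
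\end{proof}

\subsection{Modifications over an arbitrary base}

\begin{parn}\label{par:XY}
Let $Y$ be a smooth affine variety. Choose nonzero generators $f_{1},\ldots,f_{l}$ of the
algebra $\cO(Y)$ and let $f$ be their product. We define $X_{Y}\subset Y\times\A^{4}$ by the
equation
\[
x+x^{2}fs+(1+fsv)^{2}+t^{3}=0
\]
in the coordinates $s,x,v,t$. In other words, $X_{Y}$ is the pull-back of $X$ by the function
$y=fs$ on $Y\times\A^{1}$. For $Y=\A^{n-3}$ with its coordinate functions, this is the
hypersurface $X_{n}$ of the Introduction. In particular $X_{3}=X$.
\end{parn}

\begin{cor}\label{cor:XY}
The scheme $X_{Y}$ is a smooth affine variety, birational to $Y\times\A^{3}$ and dominated by
$Y\times\A^{9}$. The projection $X_{Y}\to Y$ is an $\A^{1}$-weak equivalence.
\end{cor}

\begin{proof}
The morphism $X_{Y}\to Y\times\A^{1}$ is smooth with geometrically irreducible fibers, so
$X_{Y}$ is irreducible and smooth over $Y$. Over $\{f\neq0\}$ it is a product with fiber the
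rational threefold $X$, and over $\{f=0\}$ it is a product with fiber $\A^{3}$. This gives the
birational assertion and, by Lemma \ref{lem:localization} and Proposition
\ref{prop:contractible}, the last one. The image of the morphism of Proposition
\ref{prop:dominated} contains a dense open subset of $X$. The image of its pull-back
$Y\times\A^{9}\to X_{Y}$ contains the inverse image of this subset under the surjection
$X_{Y}\to X$, and is thus dense.
\end{proof}

\section{Affine lines through the generic point}

\subsection{Sending the center of a modification to infinity}

In the next statement, the function $h$ takes the constant value $\lambda$ on the divisor
$\{g=0\}$ of $\Spec(A)$. By regarding $\lambda$ as infinitely large, we reduce to the
complement of this divisor.

\begin{prop}\label{prop:degeneration}
Let $k$ be a subfield of $\C$ and let $\lambda\in\C$ be transcendental over $k$. Let $A_{0}$ be
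a finitely generated, geometrically integral $k$-algebra, let $g,h\in A_{0}$ with $g\neq0$, and
put $B=A_{0}[g^{-1}]$. Let $A$ be a finitely generated $\C$-algebra such that
\[
A_{0}\otimes_{k}\C\subset A\subset B\otimes_{k}\C\quad\text{and}\quad h-\lambda\in gA.
\]
If $\Spec(B\otimes_{k}\kappa)$ has isolated generic point for every algebraically closed
extension $\kappa$ of $k$, then $\Spec(A)$ has isolated generic point.
\end{prop}

\begin{proof}
Choose a nonarchimedean absolute value on $\C$ which is trivial on $k$ and satisfies
$|\lambda|>1$. Let $\mathfrak{o}$ be its valuation ring. Its residue field $\kappa$ is an
algebraically closed extension of $k$, and its value group is divisible. For $b_{i}\in B$
linearly independent over $k$ and $c_{i}\in\C$, put
$|\sum b_{i}\otimes c_{i}|=\max|c_{i}|$. This norm on $B\otimes_{k}\C$ has unit ball
$B\otimes_{k}\mathfrak{o}$, and it is multiplicative because $B\otimes_{k}\kappa$ is a domain.
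It thus defines an absolute value on $K=\mathrm{Frac}(A)$, with value group $|\C^{*}|$ and
residue field $K_{0}=\mathrm{Frac}(B\otimes_{k}\kappa)$.

Let $L/K$ be an extension of odd degree. In residue characteristic zero there is no defect, so
$[L:K]$ is the sum, over the extensions of the absolute value to $L$, of the products of the
ramification index and the residue degree (see \cite[\S3.3]{EP05}). The ramification indices
are equal to $1$, as $|\C^{*}|$ is divisible. We can therefore fix an extension whose residue
field $L_{0}$ has odd degree over $K_{0}$. Let $\mathfrak{o}_{L}$ be its valuation ring.

The element $e=(1-\lambda^{-1}h)/g$ belongs to $A\cap(B\otimes_{k}\mathfrak{o})$. Choose a
finite set $\Sigma\subset A\cap(B\otimes_{k}\mathfrak{o})$ of generators of $A$ which contains
$e$ and a set of generators of the $k$-algebra $A_{0}$. Suppose that $\gamma:A\to L[\tau]$ is a
homomorphism as in Definition \ref{def:isolated} whose image is not contained in $L$. The
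constant terms of the polynomials $\gamma(a)$, $a\in\Sigma$, lie in $\mathfrak{o}_{L}$. Since
$|L^{*}|=|\C^{*}|$ is divisible, we may replace $\tau$ by $c\tau$, for a suitable $c\in\C^{*}$,
so that the maximum of the absolute values of all their other coefficients is exactly $1$. Then
$\gamma(\Sigma)\subset\mathfrak{o}_{L}[\tau]$, and the reduction
$\overline{\gamma(a)}\in L_{0}[\tau]$ is nonconstant for some $a\in\Sigma$.

In particular, $\gamma$ maps $A_{0}\otimes_{k}\mathfrak{o}$ into $\mathfrak{o}_{L}[\tau]$ and
induces a homomorphism $\bar{\gamma}:A_{0}\otimes_{k}\kappa\to L_{0}[\tau]$, whose value at
$\tau=0$ is the inclusion into $K_{0}\subset L_{0}$. The relation $ge=1-\lambda^{-1}h$ reduces to
\[
\bar{\gamma}(g)\,\overline{\gamma(e)}=1.
\]
So $\bar{\gamma}(g)\in L_{0}^{*}$, and $\bar{\gamma}$ extends to $B\otimes_{k}\kappa$. By
hypothesis, it takes its values in $L_{0}$. Now for every $a\in\Sigma$ there is an integer $N$
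such that $g^{N}a\in A_{0}\otimes_{k}\mathfrak{o}$. Hence
$\bar{\gamma}(g)^{N}\overline{\gamma(a)}$ is constant, and so is $\overline{\gamma(a)}$. This is
a contradiction.
\end{proof}

\subsection{Polynomial curves on the generic Ch\^atelet surface}

\begin{prop}\label{prop:brauer}
Let $k_{0}$ be a field of characteristic zero containing the cube roots of unity, let
$K_{0}=k_{0}(x,y,z,t)$ be the function field of the Russell cubic over $k_{0}$, and let
$L_{0}/K_{0}$ be an extension of odd degree. If $x(\tau),z(\tau),t(\tau)\in L_{0}[\tau]$ have
constant terms $x,z,t$ and satisfy
\[
x(\tau)+x(\tau)^{2}y+z(\tau)^{2}+t(\tau)^{3}=0,
\]
then these three polynomials are constant.
\end{prop}

\begin{proof}
Choose $\xi$ with $\xi^{3}=-4y$ and put $K_{1}=K_{0}(\xi)$ and $F=L_{0}(\xi)$. As $[F:L_{0}]$ is
$1$ or $3$, the extension $F/K_{1}$ has odd degree. In terms of $U=1+2xy$, $Z=\xi z$ and
$T=\xi t$, equation \eqref{eq:chatelet} reads
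\[
U^{2}-\xi Z^{2}=1+T^{3}.
\]
So $\xi=(U^{2}-1-T^{3})/Z^{2}$, and $K_{1}=k_{0}(U,Z,T)$ is a field of rational functions in
three variables.

We claim that the quaternion algebra $(\xi,1+T)$ does not split over $F$. For the valuation of
$K_{1}$ defined by the irreducible polynomial $U^{2}-1-T^{3}$, the element $\xi$ is a
uniformizer and $1+T$ is a unit. The residue of the algebra is therefore the square class of
$1+T$ in $k_{0}(Z,T)(\sqrt{1+T^{3}})$. This class is nontrivial, since neither $1+T$ nor
$(1+T^{3})/(1+T)$ is a square in $k_{0}(Z,T)$. So the algebra is not split over $K_{1}$, and an
extension of odd degree cannot split it. This proves the claim. Consequently $\xi$ is not a
square in $F$, and $1+T$ is not a norm from $F'=F(\sqrt{\xi})$.

Define $U(\tau),Z(\tau),T(\tau)\in F[\tau]$ by the same formulas as above, put
$u=U(\tau)+\sqrt{\xi}Z(\tau)$, and let $\mathrm{N}:F'[\tau]\to F[\tau]$ be the norm. Then
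\[
\mathrm{N}(u)=\bigl(1+T(\tau)\bigr)\bigl(1-T(\tau)+T(\tau)^{2}\bigr).
\]
If $T(\tau)$ is constant, then $\mathrm{N}(u)=1+T^{3}$ is a nonzero constant. So $u$ is
constant, and we are done.

Otherwise, let $c$ be the leading coefficient of $T(\tau)$. Then $c^{3}$ is the norm of the
leading coefficient of $u$, so $c$ is a norm. Let $\rho$ be a monic irreducible factor of
$1+T(\tau)$ in $F[\tau]$, of multiplicity $m$. The two factors of $\mathrm{N}(u)$ displayed
above are coprime, so $m$ is also the multiplicity of $\rho$ in $\mathrm{N}(u)$. If $\rho$ is
reducible over $F'$, then it is a norm. If not, then $m$ is even. In both cases $\rho^{m}$ is a
norm. It follows that $1+T(\tau)$ is the norm of an element of $F'[\tau]$. Setting $\tau=0$
shows that $1+T$ is a norm from $F'$, a contradiction.
\end{proof}

\subsection{Proof of the Theorem}

In view of Corollary \ref{cor:XY} and Proposition \ref{prop:consequences}, the Theorem stated in
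the Introduction follows from the next result.

\begin{thm}
For every smooth affine variety $Y$, the variety $X_{Y}$ of \S\ref{par:XY} has isolated generic
point.
\end{thm}

\begin{proof}
Choose a finitely generated subfield $k\subset\C$ over which the embedding
$(f_{1},\ldots,f_{l}):Y\hookrightarrow\A^{l}$ is defined, and let $Y_{k}\subset\A_{k}^{l}$ be the
corresponding model. Put
\[
A_{0}=\cO(Y_{k})[s,x,z,t]/(x+x^{2}fs+z^{2}+t^{3}),\qquad g=fs,\qquad h=z.
\]
This algebra is geometrically integral, because its spectrum is smooth over $Y_{k}\times\A^{1}$
with geometrically irreducible fibers. Let $\mu\in\C$ be transcendental over $k$. The formulas
\[
s\mapsto\mu^{-6}s,\qquad x\mapsto\mu^{6}x,\qquad z\mapsto\mu^{3}(1+fsv),\qquad t\mapsto\mu^{2}t
\]
send the equation of $A_{0}$ to $\mu^{6}$ times that of $X_{Y}$. They define a homomorphism of
$\cO(Y)$-algebras $A_{0}\otimes_{k}\C\to A=\cO(X_{Y})$, which becomes an isomorphism after
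inverting $g$. So $A_{0}\otimes_{k}\C\subset A\subset B\otimes_{k}\C$, where $B=A_{0}[g^{-1}]$,
and $h-\lambda\in gA$ for $\lambda=\mu^{3}$.

By Proposition \ref{prop:degeneration}, it remains to see that $\Spec(B\otimes_{k}\kappa)$ has
isolated generic point for every algebraically closed field $\kappa\supset k$. Setting $y=fs$
identifies its function field $K_{0}$ with that of the Russell cubic over the function field
$k_{0}$ of $Y_{k}\otimes_{k}\kappa$. Let $\gamma:B\otimes_{k}\kappa\to L_{0}[\tau]$ be as in
Definition \ref{def:isolated}, with $L_{0}/K_{0}$ of odd degree. The elements
$f_{1},\ldots,f_{l}$ and $s$ divide $g$, so they are units of $B$ and their images are constant.
The images of $x$, $z$ and $t$ are then constant by Proposition \ref{prop:brauer}.
\end{proof}

\begin{rem}
Assertion a) of the Theorem is sharp, for $X$ has an $\A^{1}$-ruled double cover. Indeed, after
the base change $y=-w^{2}$, equation \eqref{eq:chatelet} becomes
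\[
(1+2xy+2wz)(1+2xy-2wz)=1+4w^{2}t^{3},
\]
and the open subset where $w$ and the first factor do not vanish is isomorphic to
$\Gm^{2}\times\A^{1}$. Since $X_{Y}$ contains $\{f\neq0\}\times X$ as an open subset, it too is
dominated by a cylinder with degree two. The same formula shows that all closed fibers of
$y:X\to\A^{1}$ are $\A^{1}$-ruled. So $X$, like the complements of cubic surfaces studied in
\cite{DK15}, is swept out by a pencil of $\A^{1}$-ruled surfaces whose rulings cannot be chosen
consistently.
\end{rem}

\end{document}
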